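# Petersen's spectral sequence by slicing one space in two ways

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen's spectral sequence computes the compactly supported cohomology of a stratum from that of the closed strata and from the poset of strata. We show that it can be obtained as the ordinary spectral sequence of an explicit filtered space. The proof decomposes this space in two ways and uses that a half-line has no compactly supported cohomology. An algebraic substitute for the half-line gives the Galois-equivariant and mixed Hodge versions by the same argument. We also prove Petersen's representation stability theorem for varieties by a short induction that needs no spectral sequence.

## 1. Statements and previous work

Let $X=\bigsqcup_{\beta\in P}S_\beta$ be a finite stratification: the strata are locally closed, and the closure of each is a union of strata. Order $P$ by $\alpha\le\beta$ if $\overline S_\alpha\supseteq S_\beta$. Fix a strictly increasing function $\sigma:P\to\mathbf Z$. There are three settings, each with a coefficient ring $\Lambda$.

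* **Topological.** $X$ is locally compact Hausdorff, $\Lambda=\mathbf Z$, and $\mathcal F$ is a sheaf or a bounded below complex of sheaves.
* **Étale.** $X$ is a variety over a field $\kappa$, $\Lambda$ is $\mathbf Z_\ell$ or an algebraic extension of $\mathbf Q_\ell$ with $\ell\ne\operatorname{char}\kappa$, and $\mathcal F\in D^b_c(X,\Lambda)$. Cohomology is taken over $\overline\kappa$, with its Galois action.
* **Hodge.** $X$ is a complex variety, $\Lambda=\mathbf Q$, and $\mathcal F$ is a bounded complex of mixed Hodge modules.

For a finite poset $Q$, let $\widetilde C(Q)$ be the reduced integral cochain complex of its order complex. For $\alpha<\beta$, write $\widetilde C(\alpha,\beta)$ for that of the open interval. By convention, $\widetilde C(\alpha,\alpha)$ is $\mathbf Z$ in degree $-2$.

**Theorem 1** (Petersen [P, Theorems 1.1 and 3.3, §3.2]). *For each $\alpha\in P$ there is a spectral sequence, natural in $\mathcal F$,*
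$$E_1^{pq}=\bigoplus_{\substack{\beta\ge\alpha\\ \sigma(\beta)=p}}H^{p+q-2}\Big(\widetilde C(\alpha,\beta)\otimes R\Gamma_c(\overline S_\beta,\mathcal F)\Big)\ \Longrightarrow\ H_c^{p+q}(S_\alpha,\mathcal F).$$
*The summand indexed by $\beta$ simplifies as follows.*

1. *If $\mathcal F$ is a constant sheaf with value $R$, it is*
$$\bigoplus_{i+j+2=p+q}H^j_c\big(\overline S_\beta,\widetilde H^i(\alpha,\beta;R)\big).$$
2. *If $\widetilde H^*(\alpha,\beta)$ is torsion free, it is*
$$\bigoplus_{i+j+2=p+q}\widetilde H^i(\alpha,\beta)\otimes H^j_c(\overline S_\beta,\mathcal F).$$
*If $\mathcal F$ is linear over a field $k$, this formula always holds with poset cohomology and tensor product taken over $k$.*

*In the étale and Hodge settings this is a spectral sequence of Galois representations or of mixed Hodge structures, with the trivial structure on poset cohomology.*

### Previous proofs

Petersen's proof is the shortest I know. He resolves the extension by zero of $\mathcal F|_{S_\alpha}$ by a complex of sheaves indexed by chains in $P$. He checks exactness on stalks, filters the complex, identifies its associated graded, and takes hypercohomology. The Hodge case needs a further argument, using a constructible $t$-structure, a realization functor and Postnikov systems.

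Tosteson [T] obtains a Verdier dual version for lattices through derived tensor products over the lattice. Dupont and Juteau [DJ] lift the theorem to motives using derivators. Das and Howe [DH] deduce it from cohomological descent for nerves of partially ordered spaces and schemes.

### What is new

In §2 we write down a space $Y$ and two decompositions of it into products. One gives the abutment and the other gives the $E_1$ page. There is no resolution to construct, no exactness to check, and no descent theorem. For constant coefficients in the topological setting, only elementary properties of $H_c^*$ are used.

In §3 we make $Y$ an algebraic variety. The spectral sequence then comes from ordinary localization sequences, so it automatically respects Galois actions and mixed Hodge structures. The separate machinery for the Hodge case disappears.

The space $Y$ is a variant of Vassiliev's conical resolutions [V] and of the homotopy colimits of Ziegler and Živaljević [ZZ]. Das and Howe already remark, after their Theorem C, that the topological $E_1$ terms can be read as compactly supported cohomology of open cones. The underlying cancellation, which adds or removes the top element of a chain, is the one in Hall's formula for the Möbius function and in [P]. The contributions here are to realize this cancellation as a literal product with a half-line, and to carry that argument over to varieties.

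In §4 we give an independent proof of the other headline theorem of [P], on representation stability.

### Tools

Theorem 1 will follow from two standard facts, valid in all three settings [KS, Ch. II], [BS, §6], [S, §4].

**(A) Filtration.** A finite exhaustive increasing filtration of a space $Y$ by closed subspaces $Y_p$, starting with $\varnothing$, gives a spectral sequence
$$E_1^{pq}=H^{p+q}_c(Y_p\setminus Y_{p-1},\mathcal G)\Longrightarrow H_c^{p+q}(Y,\mathcal G).$$
It is assembled from the long exact sequences of the pairs $(Y_p,Y_{p-1})$.

**(B) Künneth formula.** $R\Gamma_c(W\times W',\mathcal G\boxtimes\mathcal G')\cong R\Gamma_c(W,\mathcal G)\otimes^L R\Gamma_c(W',\mathcal G')$.

## 2. Proof of Theorem 1: the topological setting

Replacing $X$ by $\overline S_\alpha$, we may assume that $\alpha=0$ is the least element of $P$.

Put $\mathbb L=[0,\infty)$ and $\mathbb L^*=\mathbb L\setminus\{0\}$. For a finite poset $Q$, let
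$$K(Q)=\{t\in\mathbb L^Q:\ \text{the indices }\gamma\text{ with }t_\gamma\ne0\text{ form a chain}\}.$$
This is the open cone on the order complex of $Q$, and its one-point compactification is the suspension of that complex. Thus
$$R\Gamma_c(\mathbb L)=0,\qquad R\Gamma_c(\mathbb L^*)\cong\Lambda[-1],\qquad R\Gamma_c(K(Q))\cong\widetilde C(Q)\otimes\Lambda[-1].\tag{1}$$

Write $K_\beta$ for the cone on the open interval $(0,\beta)$. Define the closed subspace
$$Y=\{(x,t)\in X\times K(P\setminus\{0\}):\ x\in\overline S_\gamma\text{ whenever }t_\gamma\neq0\},$$
and take the pullback of $\mathcal F$ as coefficients on $Y$.

**Slice by the stratum containing $x$.** If $x\in S_\beta$, the condition defining $Y$ says that $t$ is supported on a chain in $(0,\beta]$. For $\beta=0$ this means $t=0$. For $\beta>0$ the coordinate $t_\beta$ is unconstrained, because $\beta$ is comparable with every element of $(0,\beta]$. Hence
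$$Y=S_0\ \sqcup\ \bigsqcup_{\beta>0}S_\beta\times K_\beta\times\mathbb L.\tag{2}$$
By (B) and (1), every piece except $S_0$ has zero compactly supported cohomology. Applying (A) to the preimages of the closed sets $\bigcup_{\sigma(\beta)\ge -p}S_\beta$ gives
$$H^*_c(Y,\mathcal F)\cong H_c^*(S_0,\mathcal F).$$

**Slice by the largest $\beta$ with $t_\beta\ne0$.** Take $\beta=0$ when $t=0$. The condition defining $Y$ now says just that $x\in\overline S_\beta$. Hence
$$Y=X\ \sqcup\ \bigsqcup_{\beta>0}\overline S_\beta\times K_\beta\times\mathbb L^*.\tag{3}$$
By (B) and (1), the piece indexed by $\beta$ has
$$R\Gamma_c\cong\widetilde C(0,\beta)\otimes R\Gamma_c(\overline S_\beta,\mathcal F)[-2].$$
Our convention makes this true for $\beta=0$ as well.

Let $Y_p$ be the union of the pieces of (3) with $\sigma(\beta)\le p$. It is closed, being either empty or cut out by the equations $t_\gamma=0$ for $\sigma(\gamma)>p$. The pieces with $\sigma(\beta)=p$ are open in $Y_p\setminus Y_{p-1}$, since for $\beta>0$ they are given there by $t_\beta\ne0$. So (A), applied to this filtration, is the required spectral sequence.

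Finally, a bounded complex over a principal ideal domain is quasi-isomorphic to its cohomology. Applying this to $\widetilde C\otimes R$ over $\Lambda$, to $\widetilde C$ over $\mathbf Z$, or to $\widetilde C\otimes k$ over $k$ gives the simplified forms of $E_1$. ∎

## 3. Proof of Theorem 1: varieties

The proof above used only (A), (B) and (1). It therefore suffices to find an algebraic half-line. Take
$$\mathbb L=\mathbb A^1,\qquad\text{with coefficients }\mathcal E=Ru_*\Lambda,\quad u:\mathbb A^1\setminus\{1\}\hookrightarrow\mathbb A^1.$$

Define the varieties $\mathbb L^*$, $K(Q)$ and $Y$ by the same formulas as before. Give subvarieties of $\mathbb L^Q$ the coefficients $\mathcal E^{\boxtimes Q}$, and give $Y$ the coefficients $\mathcal F\boxtimes\mathcal E^{\boxtimes(P\setminus\{0\})}$. Since $\mathcal E|_{\{0\}}=\Lambda$, the coefficients on each piece of (2) and (3) are the external product of those on its factors.

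It remains to check (1), compatibly with Galois actions or Hodge structures. Here $R\Gamma_c$ means the direct image with compact support to the spectrum of the ground field. It takes values in the derived category of pro-étale sheaves of $\Lambda$-modules there, or of mixed Hodge structures.

**The line.** Compactifying $\mathbb A^1$ to $\mathbb P^1$ gives a triangle
$$R\Gamma_c(\mathbb L,\mathcal E)\to R\Gamma(\mathbb P^1\setminus\{1\},\Lambda)\to R\Gamma(\{\infty\},\Lambda)\xrightarrow{+1}.$$
The second map is an isomorphism, because $\mathbb P^1\setminus\{1\}$ is an affine line. So $R\Gamma_c(\mathbb L,\mathcal E)=0$. Removing the point $0$ then gives $R\Gamma_c(\mathbb L^*,\mathcal E)\cong\Lambda[-1]$.

**The cone.** This is the usual computation of cellular cohomology. The variety $K(Q)$ is the union of the "cells" $(\mathbb L^*)^s$, one for each chain $s\subseteq Q$, including the empty chain. By (B), such a cell has $R\Gamma_c\cong\Lambda[-|s|]$. For the filtration by $|s|$, the $E_1$ page of (A) is therefore a single row, the cellular complex $D^\bullet$.

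The cellular complex of $\mathbb L$ is $\Lambda\xrightarrow{1}\Lambda$. That of $\mathbb L^Q$ is its tensor power, which is the reduced cochain complex of the full simplex on $Q$, shifted by one. Restriction to $K(Q)$ kills exactly the basis elements that are not chains. Thus $D^\bullet\cong\widetilde C(Q)\otimes\Lambda[-1]$.

As usual, the cellular complex represents $R\Gamma_c$ in the derived category, by induction on skeleta. Indeed, the cells with $|s|=n$ are attached by a morphism $D^{\le n-1}\to D^n[1-n]$. Its source lies in degrees $\le n-1$ and its target in degree $n-1$. It is therefore determined by its effect on $H^{n-1}$, so it is the cellular differential.

This proves (1), and §2 now applies word for word. ∎

**Remark.** Let $\pi:Y\to X$ be the projection, and let $j:S_0\to X$ and $i_\beta:\overline S_\beta\to X$ be the inclusions. Use $R\pi_!$ in place of $R\Gamma_c$, with the relative Künneth formula. Then (2) identifies the direct image with $j_!j^*\mathcal F$, and (3) gives it a finite tower with graded pieces
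$$\bigoplus_{\sigma(\beta)=p}\widetilde C(0,\beta)\otimes i_{\beta*}i_\beta^*\mathcal F[-2].$$
Taking ordinary cohomology of this tower, or of its Verdier dual, gives the relative and Borel–Moore variants in [P, Example 3.8].

## 4. Representation stability

Let $M$ be a geometrically irreducible variety of dimension $d$ over $\kappa$. Let $\mathcal A$ be a finite collection of closed subvarieties $A_k\subseteq M^{n_k}$, and choose $r$ with $n_k\le r$ for all $k$.

For a finite set $I$, a *wall* in $M^I$ is the preimage of some $A_k$ under the projection defined by an injection $\{1,\dots,n_k\}\to I$. Let $F_{\mathcal A}(M,I)$ be the complement of the walls. An *FI-module* is a functor from finite sets and injections to modules.

**Theorem 2** ([P, Theorem 1.2]). *For every $i\in\mathbf Z$,*
$$I\longmapsto H^{BM}_{2d|I|-i}\big(F_{\mathcal A}(M,I)_{\overline\kappa},\mathbf Z_\ell(-d|I|)\big)$$
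*is a finitely generated FI-module in Galois representations. For $\kappa=\mathbf C$, the corresponding singular Borel–Moore homology groups with $\mathbf Z$ coefficients form a finitely generated FI-module.*

Petersen's proof uses Theorem 1, twisted commutative algebras of spectral sequences, and compatible chain models for the strata. Gadish and Petersen [GP] later corrected some oversights and added a hypothesis to the general stability theorem [P, Theorem 4.15]. We prove Theorem 2 as originally stated, with no additional hypothesis. We do not treat its variant for general topological spaces.

We use the localization sequence, the Künneth formula, and the following theorem, which Petersen also uses.

**Noetherianity** [CEFN, Theorem A]. *Over a noetherian ring, every submodule of a finitely generated FI-module is finitely generated.*

In particular, if $V'\to V\to V''$ is exact and $V'$ and $V''$ are finitely generated, then so is $V$.

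### Notation

For $I\subseteq I'$, the transition map is cross product with the fundamental class of $M^{I'\setminus I}$, followed by restriction to an open subset. With the stated Tate twist it is Galois equivariant. We may therefore work over $\overline\kappa$, ignore twists, and prove finite generation over $\Lambda=\mathbf Z$ or $\mathbf Z_\ell$.

If some $A_k$ equals $M^{n_k}$, then $F_{\mathcal A}(M,I)$ is empty for large $I$ and the theorem is trivial. Assume this is not the case.

For an irreducible variety $Z$, put
$$h^i(Z)=H^{BM}_{2\dim Z-i}(Z,\Lambda),\qquad Z_I=Z\times M^I.$$
Each $h^i(Z)$ is a finitely generated $\Lambda$-module, and it vanishes for $i<0$.

**Lemma 3.** *The FI-module $I\mapsto h^i(Z_I)$ is finitely generated.*

*Proof.* We have $H^{2d}_c(M,\Lambda)\cong\Lambda$. By universal coefficients, $h^0(M)$ is free on $[M]$ and $h^1(M)$ is free. So the Borel–Moore chain complex of $M$ is quasi-isomorphic to $\Lambda\cdot[M]\oplus B$, with $B$ a bounded free complex in degrees $\le2d-1$. Likewise, that of $Z$ is quasi-isomorphic to a bounded free complex $C$ in degrees $\le2\dim Z$.

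By the Künneth formula, the complex of $Z_I$ is
$$\bigoplus_{J\subseteq I}C\otimes B^{\otimes J}\otimes[M]^{\otimes(I\setminus J)}.$$
The summand indexed by $J$ lies in degrees $\le2\dim Z_I-|J|$, and its homology comes from $Z_J$. Hence the FI-module is generated by its values on sets of size at most $i$. ∎

Define the *flats* of $M^I$ recursively. The space $M^I$ and the irreducible components of the walls are flats, and every irreducible component of an intersection of two flats is a flat. Since $M$ is irreducible, preimages of flats under coordinate projections are flats.

**Lemma 4.** *Each $M^I$ has finitely many flats. A flat of codimension $c$ is the preimage of a flat in $M^J$ for some $J\subseteq I$ with $|J|\le2^cr$.*

*Proof.* A flat of codimension $c>0$ is either a component of a wall or a component of the intersection of two strictly larger flats. Both claims follow by induction on $c$. In the second case, take the union of the two sets $J$. ∎

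For a flat $W$, let $W^\circ$ be the complement in $W$ of all smaller flats. Every point lies in a unique minimal flat, so the sets $W^\circ$ partition $M^I$. Also, $(W\times M^J)^\circ$ is open in $W^\circ\times M^J$.

### Proof of Theorem 2

We prove the following by induction on $i$.

> For every finite set $T$ and every flat $Z\subseteq M^T$, the FI-module $I\mapsto h^i((Z_I)^\circ)$ is finitely generated.

The theorem is the case $T=\varnothing$. The statement is trivial for $i<0$, so let $i\ge0$.

Let $U_c(I)\subseteq Z_I$ be the open set obtained by removing the flats $W\subseteq Z_I$ of codimension greater than $c$ in $Z_I$. Thus $U_0(I)=(Z_I)^\circ$, and $U_c(I)=Z_I$ for large $c$. For $c\geq1$, the complement of $U_{c-1}(I)$ in $U_c(I)$ is the disjoint union of the closed subsets $W^\circ=W\cap U_c(I)$, where $W$ runs over the flats of codimension $c$ in $Z_I$. Localization gives an exact sequence
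$$h^i(U_c(I))\longrightarrow h^i(U_{c-1}(I))\longrightarrow\bigoplus_W h^{i+1-2c}(W^\circ).\tag{4}$$

*This is a sequence of FI-modules.* For $I\subseteq I'$, take the cross product with $[M^{I'\setminus I}]$ and restrict to the open subset $U_c(I')\subseteq U_c(I)\times M^{I'\setminus I}$. This replaces each $W^\circ$ by $(W\times M^{I'\setminus I})^\circ$. Then enlarge the closed subset to all of $U_c(I')\setminus U_{c-1}(I')$. The localization sequence is natural for each of these three operations.

*The last term of (4) is finitely generated.* By Lemma 4, each $W$ has the form $W'_{I\setminus J}$ for a flat $W'\subseteq Z_J$, with $|J|$ bounded independently of $I$. Up to relabelling $J$, there are finitely many such $W'$. Since $i+1-2c<i$, the induction hypothesis applies to each of them. The generators of these finitely many FI-modules together generate the last term of (4).

For $c>i$ that term vanishes, so $h^i(Z_I)\to h^i(U_i(I))$ is surjective. By Lemma 3, $I\mapsto h^i(U_i(I))$ is finitely generated. Now apply noetherianity to (4) for $c=i,i-1,\dots,1$. It follows that $I\mapsto h^i(U_0(I))$ is finitely generated. ∎
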